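\documentclass[a4paper,10pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}

\title{Enumerating inversion sequences that avoid a monotone pattern of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We enumerate the inversion sequences that avoid a monotone pattern of arbitrary length. This gives counterparts, for inversion sequences, of the theorems of Gessel and Regev on permutations.

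We first forbid a decreasing chain of $k$ relations, each of which may be strict or weak. For $k=2$ this includes two of the five families of Beaton, Bouvel, Guerrini and Rinaldi. One succession rule with $k$ labels generates all these families, and we solve it in terms of walks on partitions. The counting sequence depends only on $k$ and on the number of strict relations, and it is asymptotic to $C\gamma^n n^{-\alpha}$ with an explicit algebraic $\gamma$. For the pattern $k\cdots10$ we find $\gamma=(k+1)^{k+1}/k^{k-1}$. We also determine when the generating tree, counted by level and number of children, has a D-finite generating function. For $k\geq2$ this happens only for the two sequences already obtained by the kernel method.

Increasing chains behave differently: their generating functions are D-finite for every $k$. The number of inversion sequences avoiding $01\cdots k$ is asymptotic to $C\kappa_k^{\,n}$, where $\kappa_1=1$ and $\kappa_k=\kappa_{k-1}+\sqrt{\kappa_k}$.
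\end{abstract}

\section{Introduction and preliminaries}

\subsection{Context}

A sequence of integers $e=(e_1,\ldots,e_n)$ with $0\leq e_i<i$ for every $i$ is called an \emph{inversion sequence}. Pattern avoidance in these sequences goes back to Mansour and Shattuck~\cite{MS} and to Corteel, Martinez, Savage and Weselcouch~\cite{CMSW}. Martinez and Savage~\cite{savage} then considered the families $\I(\rho_1,\rho_2,\rho_3)$ defined by forbidding a triple of relations.

Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR} arranged five of these families in a hierarchy, and described the first four by succession rules with two labels, each extending the previous one. The second family $\I(\geq,\geq,\geq)$ and the fourth family $\I(\geq,>,-)$ have D-finite generating functions, obtained by the obstinate kernel method~\cite{Lin,BGRR,BBGR}. They are counted respectively by enhanced $3$-noncrossing partitions and by the semi-Baxter numbers. Since then, the enumeration has been completed for one or two patterns of length three~\cite{Testart}, Wilf-equivalences have been found for length four~\cite{HongLi}, and the conjecture of~\cite{BBGR} that the powered Catalan numbers count permutations avoiding $23\text{-}1\text{-}4$ has been addressed in~\cite{BB}.

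These enumerations concern short patterns. For permutations, the basic results that hold in every length concern monotone patterns: Regev~\cite{Regev} found the asymptotics, and Gessel~\cite{Gessel} proved D-finiteness. We know of no such results for inversion sequences. Here the condition $e_i<i$ breaks the symmetry between increasing and decreasing patterns. It also matters whether inequalities are strict, since entries may repeat. We therefore work with the following families.

\begin{definition}
Let $\rho=(\rho_1,\ldots,\rho_k)$ be a list of relations. An \emph{occurrence} of $\rho$ in $e$ is given by indices $i_0<i_1<\cdots<i_k$ such that
\[e_{i_0}\ \rho_1\ e_{i_1}\ \rho_2\ \cdots\ \rho_k\ e_{i_k}.\]
We write $\I_n[\rho]$ for the set of inversion sequences of length $n$ with no occurrence of $\rho$, and $\I[\rho]=\bigcup_{n\geq0}\I_n[\rho]$. We call $\rho$ a \emph{decreasing chain} if $\rho\in\{>,\geq\}^k$, and an \emph{increasing chain} if $\rho\in\{<,\leq\}^k$.
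\end{definition}

Thus $\I[\geq,\geq]$ and $\I[\geq,>]$ are the second and fourth families of~\cite{BBGR}. Avoiding $(>,\ldots,>)$ or $(<,\ldots,<)$ means avoiding the pattern $k\cdots10$ or $01\cdots k$. Throughout the paper, $\eps_j$ is $1$ if $\rho_j$ is strict and $0$ otherwise, and
\[b_j=\eps_1+\cdots+\eps_j,\qquad b_0=0,\qquad b=b_k.\]

\subsection{Generating trees and D-finite series}

Deleting the last entry of an element of $\I[\rho]$ gives an element of $\I[\rho]$. Hence $\I[\rho]$ is the vertex set of a \emph{generating tree}, whose root is the empty sequence and in which the children of $e$ are obtained by appending one entry. We denote by $\ch(e)$ the number of children of $e$, and set
\[A_\rho(t,y)=\sum_{n\geq0}\ \sum_{e\in\I_n[\rho]}t^n y^{\ch(e)}.\]
A \emph{succession rule} describes the tree by giving the label of the root, and the labels of the children of a vertex as a function of its own label. For the two families above, $A_\rho(t,y)$ is the series that the kernel method computes. In the notation of~\cite{BBGR} it is $A(y,y)$, up to the contribution of the root.

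A series is \emph{D-finite} if it satisfies, in each of its variables, a nontrivial linear differential equation with polynomial coefficients. We use two classical facts.
\begin{itemize}
\item[(L)] (Lipshitz~\cite{Lipshitz}.) If a rational function has an expansion in $\Q[u_1^{\pm1},\ldots,u_r^{\pm1}][[t]]$, then its constant term in $u_1,\ldots,u_r$ is D-finite in $t$.
\item[(G)] (Andr\'e, Chudnovsky and Katz; see~\cite{Andre,FR}.) Let $f=\sum f_nt^n$ be D-finite with algebraic coefficients. Assume that the conjugates of $f_n$, and a common denominator of $f_0,\ldots,f_n$, grow at most exponentially. Then near any $t_c\neq0$, an analytic continuation of $f$ is a finite sum of terms $(t_c-t)^r\log^j(t_c-t)\,h(t)$, with $r\in\Q$, $j\in\mathbb{N}$ and $h$ holomorphic at $t_c$.
\end{itemize}

\subsection{Content of the paper}

For $k=1$, the family $\I[\geq]$ has one element of each length and $\I[>]$ is counted by the Catalan numbers. Our first theorem covers all the other decreasing chains.

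\begin{thm}\label{thm:dec}
Let $\rho$ be a decreasing chain of $k\geq2$ relations, $b$ of which are strict. Then $|\I_n[\rho]|$ depends only on $n$, $k$ and $b$, and there is a constant $C>0$ such that
\[|\I_n[\rho]|\sim C\,\gamma^n\,n^{-\alpha},\qquad\text{where}\quad \gamma=\frac{(x+1)^{k+1}}{x^{k-1}},\qquad x=\frac{k-1+\sqrt{(k-1)^2+4b}}{2}.\]
The exponent is $\alpha=p+k/2$. Here $p>k^2$ is the degree of the positive homogeneous solution of
\begin{equation}\label{eq:pde}
(2x+1)(\partial_1^2+\cdots+\partial_k^2)\,U=(\partial_1+\cdots+\partial_k)^2\,U
\end{equation}
in the cone $\K=\{0<z_1<\cdots<z_k\}$ that extends continuously by $0$ to the boundary.

The $2^k$ decreasing chains of length $k$ form exactly $k+1$ Wilf classes.
\end{thm}

\begin{thm}\label{thm:nature}
Let $\rho$ be a decreasing chain. The series $A_\rho(t,y)$ is D-finite if and only if $k=1$, or $k=2$ and $b\leq1$.
\end{thm}

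\begin{thm}\label{thm:inc}
For every increasing chain $\rho$, the series $\sum_n|\I_n[\rho]|\,t^n$ is D-finite. The number of inversion sequences of length $n$ avoiding $01\cdots k$ is asymptotic to $C_k\,\kappa_k^{\,n}$, where $C_k$ is a positive algebraic number and
\[\kappa_1=1,\qquad \kappa_k=\kappa_{k-1}+\sqrt{\kappa_k}.\]
\end{thm}

The first growth rates are listed in Table~\ref{tab:rates}. As $k$ grows, the growth rate is asymptotic to $ek^2$ for the pattern $k\cdots10$, and to $k^2/4$ for $01\cdots k$. For permutations, both patterns have growth rate $k^2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc|c}
 & $b=0$ & $b=1$ & $b=2$ & $b=3$ & $01\cdots k$\\ \hline
$k=2$ & $8$ & $(11+5\sqrt5)/2$ & $27/2$ & & $(3+\sqrt5)/2$\\
$k=3$ & $81/4$ & $12+8\sqrt2$ & $(26+15\sqrt3)/2$ & $256/9$ & $4.811\ldots$
\end{tabular}
\caption{Growth rates for decreasing chains (left) and for the increasing pattern (right).\label{tab:rates}}
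\end{table}

We now outline the proofs and say where their ingredients come from.
\begin{itemize}
\item[i)] In Section~\ref{sec:dec} we give one succession rule for all decreasing chains, and we solve it. The rule is a form of patience sorting~\cite{AD}. Rules with several labels were used in the same spirit for $k$-nonnesting partitions in~\cite{BEMY}. Our solution uses determinants of the kind introduced by Sch\"utz~\cite{Schutz} for exclusion processes; see also~\cite{DW08}. When all the relations are of the same type, walks on partitions can also be obtained from the growth diagrams of~\cite{Kratt}. The equality $|\I_n[\geq,>]|=|\I_n[>,\geq]|$ is in~\cite{savage}.
\item[ii)] In Section~\ref{sec:asym} we prove Theorem~\ref{thm:dec}. We rely on the work of Denisov and Wachtel~\cite{DW15,DW19} on random walks in cones, which we adapt to a constraint imposed in the middle of each step.
\item[iii)] In Section~\ref{sec:nature} we prove Theorem~\ref{thm:nature}. Bostan, Raschel and Salvy~\cite{BRS} disproved D-finiteness for planar walks by exhibiting an irrational exponent. In higher dimension we cannot compute the exponent. We show instead that it varies with $y$, and that this suffices.
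\item[iv)] In Section~\ref{sec:inc} the same determinants give a constant term formula for increasing chains, and Theorem~\ref{thm:inc} follows. The asymptotic step is an instance of the multiple point analysis of Pemantle and Wilson~\cite{PW}, for which we give a direct argument.
\end{itemize}
Theorem~\ref{thm:nature} concerns the series in two variables. For decreasing chains with $k\geq3$ we do not decide whether $A_\rho(t,1)$ is D-finite; see Remark~\ref{rem:open}.

\section{Decreasing chains: $\I[\rho]$ for $\rho\in\{>,\geq\}^k$}\label{sec:dec}

\subsection{A succession rule with $k$ labels}

All our succession rules are built from the following operation. We write $\one=(1,\ldots,1)$.

\begin{definition}
Let $z\in\Z^k$, and set $z_0=0$. We say that $z$ is \emph{admissible} if $z_{j-1}\leq z_j+\eps_j$ for $1\leq j\leq k$. A \emph{slide} of $z$ is obtained by choosing an index $j$ and an integer $a$ with
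\[z_{j-1}\leq a<z_j+\eps_j,\]
and replacing $z_j$ by $a$. Slides are counted with multiplicity, one for each pair $(j,a)$.
\end{definition}

Let $e\in\I_n[\rho]$ and $1\leq j\leq k$. Consider the integers $v\geq0$ such that $(e_1,\ldots,e_n,v)$ has an occurrence of $(\rho_1,\ldots,\rho_j)$ ending at $v$. Decreasing the last term of an occurrence leaves an occurrence, so these integers form an interval $\{0,\ldots,\theta_j-1\}$. Deleting the penultimate term of an occurrence of $(\rho_1,\ldots,\rho_j)$ leaves an occurrence of $(\rho_1,\ldots,\rho_{j-1})$. Hence $n\geq\theta_1\geq\cdots\geq\theta_k\geq0$. We define the \emph{label} $w(e)\in\Z^k$ by
\[w_j(e)=n-\theta_j-b_j.\]

\begin{proposition}\label{prop:rule}
The family $\I[\rho]$ grows according to the succession rule
\[\Omega_\rho=\left\{\begin{array}{l}(-b_1,\ldots,-b_k)\\[1ex] w\ \rightsquigarrow\ \text{the slides of } w+\one.\end{array}\right.\]
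For every label $w$, the vector $w+\one$ is admissible. Moreover $\ch(e)=w_k(e)+b+1$.
\end{proposition}

\begin{proof}
The empty sequence has $\theta_1=\cdots=\theta_k=0$, which gives the label of the root.

Let $e\in\I_n[\rho]$, and put $\theta_0=n+1$ and $z=w(e)+\one$. Then $z_j=n+1-\theta_j-b_j$ for $0\leq j\leq k$. So $z_j+\eps_j-z_{j-1}=\theta_{j-1}-\theta_j\geq0$, and $z$ is admissible. The values $v$ that may be appended to $e$ are those with $\theta_k\leq v\leq n$, whence the formula for $\ch(e)$.

Each such $v$ satisfies $\theta_j\leq v<\theta_{j-1}$ for a unique $j$. The new entry $v$ then ends an occurrence of $(\rho_1,\ldots,\rho_{i-1})$ exactly when $i\leq j$. So appending $v$ replaces $\theta_i$ by $\max(\theta_i,v+1-\eps_i)$ for $i\leq j$, and leaves the other $\theta_i$ unchanged. This maximum is $\theta_i$ for $i<j$, and it is $v+1-\eps_j$ for $i=j$. The label of the child is therefore $z$, with $z_j$ replaced by $a=n-v-b_{j-1}$. Finally, $\theta_j\leq v<\theta_{j-1}$ is equivalent to $z_{j-1}\leq a<z_j+\eps_j$.
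\end{proof}

For $\rho=(\geq,\geq)$ and $\rho=(\geq,>)$, the change of labels $(w_1,w_2)\mapsto(w_2-w_1+\eps_2,\,w_1+1)$ turns $\Omega_\rho$ into the rules $\Omega_{\I(\geq,\geq,\geq)}$ and $\Omega_{semi}$ of~\cite{BBGR}, with one extra level above their root.

\subsection{Enumerative results}

We write partitions in increasing order, and let
\[\Par=\{\lambda\in\Z^k:\ 0\leq\lambda_1\leq\cdots\leq\lambda_k\}.\]
We abbreviate $(0,\ldots,0)$ to $\emptyset$ and $(0,\ldots,0,m)$ to $(m)$. To \emph{add a box} is to increase one coordinate by $1$. To \emph{remove a strip} is to subtract a vector of $\{0,1\}^k$, possibly zero. For $\lambda,w\in\Z^k$ we set
\[F_\lambda(w)=\det\left[\binom{w_j}{\lambda_i+i-j}\right]_{1\leq i,j\leq k},\]
where $\binom{w}{r}$ is the usual polynomial in $w$ for $r\geq0$, and is zero for $r<0$. With this convention, Pascal's rule holds for all integers $w$ and $r$.

\begin{lemma}\label{lem:det}
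Let $\lambda\in\Par$.
\begin{itemize}
\item[i)] If $z$ is admissible, the sum of $F_\lambda$ over the slides of $z$ is $bF_\lambda(z)+\sum_\mu F_\mu(z)$, where $\mu$ ranges over the elements of $\Par$ obtained from $\lambda$ by adding a box.
\item[ii)] $F_\lambda(w+\one)=\sum_\mu F_\mu(w)$, where $\mu$ ranges over the elements of $\Par$ obtained from $\lambda$ by removing a strip.
\item[iii)] If $w_j=w_{j+1}+1$, then decreasing $w_j$ by $1$ does not change $F_\lambda(w)$.
\item[iv)] $F_{(m)}(w)=\binom{w_k}{m}$, and in particular $F_\emptyset=1$. If $\lambda\neq\emptyset$ then $F_\lambda(0,\ldots,0)=0$. If all the $w_j$ are nonnegative, then $F_\mu(w)\neq0$ for only finitely many $\mu\in\Par$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r_{ij}=\lambda_i+i-j$.

i) Fix $j$. Only column $j$ depends on $a$, and Pascal's rule gives
\[\sum_{a=z_{j-1}}^{z_j+\eps_j-1}\binom{a}{r_{ij}}=\binom{z_j}{r_{ij}+1}+\eps_j\binom{z_j}{r_{ij}}-\binom{z_{j-1}}{r_{ij}+1}.\]
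The last term is column $j-1$ when $j\geq2$. It vanishes when $j=1$, because $z_0=0$ and $r_{i1}+1\geq1$. In both cases it contributes nothing to the determinant. The middle terms contribute $bF_\lambda(z)$ in total.

The first terms give the sum, over $j$, of the determinants in which the lower indices of column $j$ are raised by $1$. Expanding in cofactors shows that we get the same sum by raising rows instead of columns. Raising row $i$ increases $\lambda_i$ by $1$. If the result is not in $\Par$, then rows $i$ and $i+1$ are equal.

ii) Apply Pascal's rule to every entry and expand by linearity in the rows. This gives the sum of $F_\mu(w)$ over all $\mu$ with $\lambda-\mu\in\{0,1\}^k$. If $\mu\notin\Par$, then either $\mu_1=-1$ and the first row is zero, or $\mu_i=\mu_{i+1}+1$ for some $i$ and two rows are equal.

iii) The difference of the two determinants is a determinant whose column $j$ has entries $\binom{w_{j+1}}{r_{ij}-1}$. This is also its column $j+1$.

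iv) For $\lambda=(m)$ the matrix is lower triangular, with diagonal $1,\ldots,1,\binom{w_k}{m}$. If $w\geq0$ and $\mu_k>\max_jw_j$, the last row of the matrix defining $F_\mu(w)$ is zero. This proves the other two claims.
\end{proof}

A \emph{step} consists of two moves. First we either add a box, with weight $1$, or do nothing, with weight $b$. Then we remove a strip. A step is \emph{valid} if it starts in $\Par$ and both moves end in $\Par$. We denote by $W_n(\lambda,\mu)$ the total weight of the walks from $\lambda$ to $\mu$ made of $n$ valid steps. This number depends on $\rho$ only through $k$ and $b$.

By Proposition~\ref{prop:rule}, parts i) and ii) of Lemma~\ref{lem:det}, and induction on $n$, every $e\in\I[\rho]$ and every $\lambda\in\Par$ satisfy
\begin{equation}\label{eq:dual}
\sum_{e'}F_\lambda(w(e'))=\sum_{\mu\in\Par}W_n(\lambda,\mu)\,F_\mu(w(e)),
\end{equation}
where $e'$ ranges over the descendants of $e$ lying $n$ levels below it.

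\begin{proposition}\label{prop:exact}
For all $n,m\geq0$,
\[\sum_{e\in\I_n[\rho]}\binom{w_k(e)}{m}=\sum_{\mu\in\Par}W_n((m),\mu)\,\det\left[\binom{-b}{\mu_i+i-j}\right]_{1\leq i,j\leq k}.\]
The case $m=0$ is a formula for $|\I_n[\rho]|$. The series $A_\rho(t,y)$ depends only on $k$ and $b$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:dual} to the root, with $\lambda=(m)$. The label of the root is weakly decreasing, and its consecutive entries differ by at most $1$. As long as such a vector is not constant, we decrease $w_j$ by $1$, where $j$ is the least index with $w_j>w_{j+1}$. This preserves both properties. By Lemma~\ref{lem:det} iii) it also preserves every $F_\mu$. The process ends at $-b\one$, which proves the formula. The left-hand sides, for all $m$, determine the distribution of $w_k$ on $\I_n[\rho]$, and hence that of $\ch$.
\end{proof}

The determinants in Proposition~\ref{prop:exact} have varying signs when $b>0$. For asymptotic purposes we use the following variant.

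\begin{proposition}\label{prop:sandwich}
There are integers $c_\mu$, only finitely many of them nonzero, such that for all $n\geq2k$ and $m\geq0$,
\[W_{n-2k}((m),\emptyset)\ \leq\ \sum_{e\in\I_n[\rho]}\binom{w_k(e)}{m}\ =\ \sum_{\mu\in\Par}c_\mu\,W_{n-2k}((m),\mu).\]
Moreover, the labels of length $n\geq2k$ have nonnegative entries.
\end{proposition}

\begin{proof}
If $w'$ is the label of a child of a vertex labelled $w$, then $\min_j w'_j\geq\min(0,1+\min_jw_j)$. The least entry at the root is $-b$, so all labels are nonnegative from level $b$ on. The equality now follows from~\eqref{eq:dual} and Lemma~\ref{lem:det} iv), with $c_\mu=\sum_{e\in\I_{2k}[\rho]}F_\mu(w(e))$.

The label of $(0,1,\ldots,k)$ has $w_1=0$, and $w_j=k+1-b_j\geq1$ for $j\geq2$. For $j=2,\ldots,k$ in turn, we pass to the child in which coordinate $j$ slides down to the value of coordinate $j-1$. We reach a sequence $e^*$ of length $2k$ with label $(k-1)\one$. By parts ii) and iv) of Lemma~\ref{lem:det}, all the numbers $F_\mu((k-1)\one)$ are nonnegative, and $F_\emptyset=1$. Since $\binom{w_k(e)}{m}\geq0$ on $\I_n[\rho]$, we may keep only the descendants of $e^*$. Then~\eqref{eq:dual} gives the inequality.
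\end{proof}

\section{Asymptotics for decreasing chains}\label{sec:asym}

In this section $k\geq2$, and we let $b$ be any nonnegative \emph{real} number, as this is needed in Section~\ref{sec:nature}. The weights $W_n(\lambda,\mu)$ still make sense. We define $x$, $\gamma=\gamma(k,b)$, $p$ and $\alpha=\alpha(k,b)$ as in Theorem~\ref{thm:dec}. Note that $x\geq k-1$ and $x(x+1)=b+kx$.

\subsection{A centred random walk}

We first record that the following can each be achieved by one valid step of weight $1$:
\begin{equation}\label{eq:moves}
\text{staying put, \quad adding one box within $\Par$, \quad removing one box within $\Par$.}
\end{equation}
To stay put, add a box to coordinate $k$ and remove it. To add a box, remove the empty strip. To decrease coordinate $i<k$, add a box to coordinate $k$ and then decrease coordinates $i$ and $k$. To decrease coordinate $k$, add a box to coordinate $k-1$ and then decrease coordinates $k-1$ and $k$.

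Put $q=1/(x+1)=x/(b+kx)$. Let $(Z_n)$ be the random walk on $\Z^k$ with the following independent steps. In the first move, each coordinate is the one increased with probability $q$, and nothing happens with the remaining probability $b/(b+kx)$. In the second move, the coordinates are decreased independently, each with probability $q$. Since $\gamma=(b+kx)(1+1/x)^k$, we have
\begin{equation}\label{eq:tilt}
W_n(\lambda,\mu)=\gamma^n\,x^{|\lambda|-|\mu|}\ \Prob_\lambda(A_n,\ Z_n=\mu),
\end{equation}
where $|\lambda|=\sum\lambda_i$ and $A_n$ is the event that the first $n$ steps are valid. The steps are centred. If $J$ denotes the all-ones matrix, their covariance matrix is
\[(qI-q^2J)+q(1-q)I=q^2\big((2x+1)I-J\big).\]
It is positive definite because $2x+1>k$, and~\eqref{eq:pde} is the associated Laplace equation.

\begin{lemma}\label{lem:mono}
For fixed $k\geq2$, the exponent $p$ is a strictly decreasing function of $b$, and $p>k^2$. For $k=2$ we have $p=2\pi/\arccos(1/(2x))$.
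\end{lemma}

\begin{proof}
Define $s>0$ by $(1+ks)^2=(2x+1)/(2x+1-k)$. The linear map $I+sJ$ makes the covariance matrix scalar, and it sends $\K$ to the cone
\[\Big\{z_1<\cdots<z_k,\quad z_1>\tfrac{s}{1+ks}(z_1+\cdots+z_k)\Big\}.\]
Hence $p(p+k-2)$ is the first Dirichlet eigenvalue of the intersection of this cone with the unit sphere. When $b$ increases, $x$ increases, $s$ decreases, and the cone grows strictly. So the eigenvalue decreases strictly. For $s=0$ the positive harmonic function is $\prod_iz_i\prod_{i<j}(z_j^2-z_i^2)$, which has degree $k^2$.

When $k=2$, the correlation coefficient is $-1/(2x)$, so the image of the quadrant has opening $\arccos(1/(2x))$. By symmetry, the image of $\K$ has half this opening.
\end{proof}

Let $\delta=(1,2,\ldots,k)$, so that $\lambda\in\Par$ if and only if $\lambda+\delta\in\K$. Let $B_n$ be the event that $Z_0,\ldots,Z_n\in\Par$. The steps are bounded and centred, they take each of the values $0$ and $\pm$ a unit coordinate vector with positive probability, and $\K$ is convex. We may therefore apply the results of Denisov and Wachtel~\cite[Theorems 1, 3 and 6, Lemma 13]{DW15}, which hold for all convex cones by~\cite{DW19}. They provide a function $V\geq0$ on $\Par$ and constants $c_1,c_2>0$ with the following properties.
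\begin{itemize}
\item[(D1)] $V$ is \emph{harmonic}, that is, $V(\lambda)=\E_\lambda[V(Z_1);B_1]$. Moreover $V(\lambda)/U(\lambda)\to1$ as $\lambda\to\infty$, uniformly when the direction of $\lambda$ stays in a compact subset of $\K$.
\item[(D2)] $\Prob_\lambda(B_n)\sim c_1V(\lambda)\,n^{-p/2}$. Conditionally on $B_n$, the vector $Z_n/\sqrt n$ converges in law to a distribution that has a positive density on $\K$ and does not depend on $\lambda$.
\item[(D3)] $\Prob_\lambda(B_n,\,Z_n=\mu)\sim c_2V(\lambda)V'(\mu)\,n^{-\alpha}$, where $V'$ is the function associated in the same way with the walk $-Z$.
\end{itemize}
By (D1) and~\eqref{eq:moves}, $V$ and $V'$ are positive on all of $\Par$.

\subsection{Proof of Theorem~\ref{thm:dec}}

The event $A_n$ is smaller than $B_n$, since it also constrains the middle of each step. The two events can differ only when the walk visits $\Par\setminus(\Par+\delta)$. The next lemma will show that such visits matter only near the two ends of the walk. Define $\widetilde V(\lambda)=V(\lambda-\delta)$ on $\Par+\delta$ and $\widetilde V=0$ elsewhere, and put
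\[V_M(\lambda)=\E_\lambda[\widetilde V(Z_M);B_M].\]

\begin{lemma}\label{lem:layer}
For every $\lambda\in\Par$ we have $V_M(\lambda)\to V(\lambda)$ as $M\to\infty$. The same holds for the functions $V'_M$ and $V'$ associated with $-Z$.
\end{lemma}

\begin{proof}
Since $\Par+\delta\subset\Par$, we have $\Prob_{\lambda-\delta}(B_n)\leq\Prob_\lambda(B_n)$, and (D2) gives $\widetilde V\leq V$. By (D1), $V_1=\widetilde V$ on $\Par+\delta$, so that $V_1\geq\widetilde V=V_0$ on $\Par$. It follows that $V_M$ increases to a harmonic function lying between $\widetilde V$ and $V$. Let $f=V-\lim V_M$. Then $f$ is harmonic and $0\leq f\leq V-\widetilde V$. Put $\eta=\sup f/V\leq1$.

Fix a closed ball inside $\K$. Let $H_M$ be the event that $B_M$ holds and $Z_M/\sqrt M$ lies in this ball. By (D1), (D2) and the homogeneity of $U$,
\[\E_\lambda[V(Z_M);H_M]\longrightarrow c_0V(\lambda),\]
where $c_0>0$ does not depend on $\lambda$. By (D1) again, $\widetilde V(Z_M)/V(Z_M)\to1$ uniformly on $H_M$, so $\E_\lambda[f(Z_M);H_M]\to0$. Therefore
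\[f(\lambda)=\E_\lambda[f(Z_M);B_M]\leq\eta\,\E_\lambda[V(Z_M);B_M\setminus H_M]+o(1)\longrightarrow\eta(1-c_0)V(\lambda).\]
Thus $\eta\leq\eta(1-c_0)$, which forces $\eta=0$. The argument for $-Z$ is identical.
\end{proof}

\begin{proposition}\label{prop:walk}
For all $\lambda,\mu\in\Par$ there is a constant $C_{\lambda,\mu}>0$ such that $W_n(\lambda,\mu)\sim C_{\lambda,\mu}\,\gamma^nn^{-\alpha}$.
\end{proposition}

\begin{proof}
Fix $M$, and let $G$ be the event that $Z_i\in\Par+\delta$ for $M\leq i\leq n-M$. We decompose the walk according to $Z_M$ and $Z_{n-M}$, which take finitely many values once $Z_0=\lambda$ and $Z_n=\mu$ are fixed. Applying (D3) to the middle part, translated by $-\delta$, gives
\[n^\alpha\,\Prob_\lambda(B_n\cap G,\ Z_n=\mu)\longrightarrow c_2V_M(\lambda)V'_M(\mu).\]
A step between two points of $\Par+\delta$ is always valid. So the same decomposition shows that $n^\alpha\,\Prob_\lambda(A_n\cap G,\,Z_n=\mu)$ has a limit $L_M$. By~\eqref{eq:moves}, for $M$ large there are valid walks of length $M$ from $\lambda$ to $\delta$ and from $\delta$ to $\mu$. Hence $L_M>0$ for $M$ large.

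Since $A_n\setminus G\subset B_n\setminus G$, all the limit points of $n^\alpha\,\Prob_\lambda(A_n,\,Z_n=\mu)$ lie in the interval
\[\big[\,L_M,\ L_M+c_2V(\lambda)V'(\mu)-c_2V_M(\lambda)V'_M(\mu)\,\big].\]
By Lemma~\ref{lem:layer}, its length tends to $0$ as $M\to\infty$. So the sequence has a positive limit, and we conclude by~\eqref{eq:tilt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The first claim is part of Proposition~\ref{prop:exact}. Take $m=0$ in Proposition~\ref{prop:sandwich} and apply Proposition~\ref{prop:walk}. The equality shows that $|\I_n[\rho]|\,\gamma^{-n}n^\alpha$ converges, and the inequality shows that its limit is positive. The bound $p>k^2$ is in Lemma~\ref{lem:mono}. Finally, differentiation shows that $\gamma=\min_{z>0}(b+kz)(1+1/z)^k$. This is strictly increasing in $b$, so different values of $b$ give different Wilf classes.
\end{proof}

For $k=2$, Lemma~\ref{lem:mono} gives $\alpha=7$ when $b=0$, and $\alpha=6$ when $b=1$. These are the known exponents for enhanced $3$-noncrossing partitions~\cite{BMX} and for the semi-Baxter numbers~\cite{BGRR}.

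\section{The nature of $A_\rho(t,y)$ for decreasing chains}\label{sec:nature}

\subsection{An exponent that varies with $y$}

When $y$ is large, the weight $y^{\ch(e)}$ pulls the largest part of the partition away from the others. The remaining $k-1$ parts then behave like the walk of Section~\ref{sec:asym}, with a value of $b$ that depends on $y$.

\begin{proposition}\label{prop:vary}
Let $k\geq3$ and $\xi>1$. Put $b'=b+1/\xi$, $\Gamma=(1+\xi)\,\gamma(k-1,b')$ and $\alpha'=\alpha(k-1,b')$. Then
\[\sum_{e\in\I_n[\rho]}(1+\xi)^{\ch(e)}=\Gamma^n\,n^{-\alpha'+o(1)}.\]
\end{proposition}

\begin{proof}
Let $R_n=\sum_m\xi^mW_n((m),\emptyset)$. By~\eqref{eq:moves}, we have $W_n(\lambda,\mu)\leq W_{n+|\mu|}(\lambda,\emptyset)$. Multiplying Proposition~\ref{prop:sandwich} by $\xi^m$ and summing over $m$ therefore gives
\[R_{n-2k}\ \leq\ \sum_{e\in\I_n[\rho]}(1+\xi)^{w_k(e)}\ \leq\ \sum_\mu|c_\mu|\,R_{n-2k+|\mu|}.\]
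As $\ch=w_k+b+1$, it is enough to prove that $R_n=\Gamma^nn^{-\alpha'+o(1)}$.

Let $x>k-2\geq1$ be the number associated with $(k-1,b')$, so that $x(x+1)=b+1/\xi+(k-1)x$. We read the walks backwards, starting from $\emptyset$, and make them random as follows.
\begin{itemize}
\item In the first move, the coordinates are increased independently. This happens with probability $1/(x+1)$ for each $i<k$, and with probability $\xi/(1+\xi)$ for coordinate $k$.
\item In the second move, at most one coordinate is decreased. It is a given $i<k$ with probability $1/(x+1)$, and it is $k$ with probability $1/(\xi x(x+1))$.
\end{itemize}
Then $R_n=\Gamma^n\pi_n$, where $\pi_n$ is the probability that all the moves of the first $n$ steps end in $\Par$ and that the first $k-1$ coordinates are zero at time $n$.

The first $k-1$ coordinates form the time reversal of the walk $Z$ with parameters $(k-1,b')$. Say that they make an \emph{excursion} if they go from zero to zero and form a partition after every move. By~\eqref{eq:tilt} and Proposition~\ref{prop:walk}, an excursion of length $n$ has probability asymptotic to $c_3n^{-\alpha'}$, for some $c_3>0$. In particular $\pi_n=O(n^{-\alpha'})$.

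For the lower bound, let $D_i$ be the difference between coordinates $k$ and $k-1$ after $i$ steps. During an excursion, all the moves end in $\Par$ provided that $D_i\geq1$ for all $i$. The sequence $(D_i)$ is a random walk with bounded steps, and its drift is
\[\frac{\xi}{1+\xi}-\frac{1}{\xi x(x+1)}>0.\]
By the standard exponential martingale bound, there are $c_4,c_5>0$ with the following property: if $D_0\geq M+1$, then $D_i\geq c_4i+1$ for all $i$, except with probability at most $e^{-c_5M}$.

Take $M=\lceil(\log\log n)^2\rceil$ and $n_1=\lceil(\log n)^2\rceil$. We ask the walk to go through three stages.
\begin{itemize}
\item[a)] It goes from $\emptyset$ to $(M+1)$ in $M+1$ steps. By~\eqref{eq:moves}, this can be done with probability $e^{-O(M)}$.
\item[b)] It makes an excursion of length $n_1$, with $D_i\geq c_4i+1$ after $i$ steps of this stage. This has probability at least $\frac12c_3n_1^{-\alpha'}-e^{-c_5M}$.
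\item[c)] It makes an excursion in the remaining time, with $D_i\geq1$. Since this stage starts with a difference of at least $c_4n_1+1$, this has probability at least $\frac12c_3n^{-\alpha'}-e^{-c_4c_5n_1}$.
\end{itemize}
In b) and c) the subtracted terms are negligible. The product of the three bounds is $n^{-\alpha'-o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nature}}

We use the following consequence of (G). Suppose that $f$ satisfies the hypotheses of (G), and that $f_n=t_c^{-n}n^{\sigma+o(1)}$ with $t_c>0$ and $\sigma>0$. Then $f(t)=(t_c-t)^{-\sigma-1+o(1)}$ as $t$ increases to $t_c$. Hence
\begin{equation}\label{eq:least}
\text{the least exponent in the expansion of $f$ at $t_c$ is $-\sigma-1$, and it is rational.}
\end{equation}

\paragraph{The case $k\leq2$.}
For $k=1$, the series $A_\rho$ is rational if $b=0$. If $b=1$, then $\Omega_\rho$ is the usual Catalan rule and $A_\rho$ is algebraic. For $\rho=(\geq,\geq)$ and $\rho=(\geq,>)$, the series $A_\rho$ is D-finite by~\cite{Lin,BBGR} and~\cite{BGRR} respectively. The chain $(>,\geq)$ has the same series as $(\geq,>)$, by Proposition~\ref{prop:exact}.

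If $k=b=2$, then $\alpha=1+2\pi/\arccos(1/4)$. This number is irrational, because $2\cos(r\pi)$ is an algebraic integer for rational $r$ and $1/2$ is not. Applying~\eqref{eq:least} to a high derivative of $A_\rho(t,1)$ shows that this series is not D-finite. Hence neither is $A_\rho(t,y)$.

\paragraph{The case $k\geq3$.}
Assume that $A_\rho$ is D-finite. Fix an integer $N>\alpha(k-1,0)$, and let $L\neq0$ be a linear differential operator in $t$, with coefficients in $\Q[t,y]$, that annihilates $\partial_t^NA_\rho(t,y)$.

We parametrize Proposition~\ref{prop:vary} by the number $x$ associated with $(k-1,b')$, so that
\[1/\xi=x^2-(k-2)x-b.\]
The condition $\xi>1$ holds when $x$ lies in a certain open interval $\mathcal{J}$. Both $y=1+\xi$ and $t_c=1/\Gamma$ are rational functions of $x$ with rational coefficients, and $y$ is not constant. Let $X$ be an indeterminate, and substitute $y=y(X)$ and $t=t_c(X)-s$ in $L$. After multiplication on the left by a power of $s$ and by a nonzero polynomial in $X$, the operator becomes a finite sum
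\[\sum_{i\geq0}s^i\,P_i(s\partial_s,X),\qquad P_i\in\Q[\vartheta,X],\qquad P_0\neq0.\]

Now let $x\in\mathcal{J}$ be an algebraic number whose degree is larger than the degrees in $X$ of all the polynomials that have appeared. The operator specializes at $X=x$ to a nonzero operator that annihilates $f(t)=\partial_t^NA_\rho(t,y(x))$. The coefficient of $t^n$ in $A_\rho$ is a polynomial in $y$ of degree at most $n+1$, whose coefficients are nonnegative integers with an exponentially bounded sum. So $f$ satisfies the hypotheses of (G).

By Proposition~\ref{prop:vary}, the coefficients of $f$ are $t_c^{-n}n^{N-\alpha'+o(1)}$, and $N>\alpha'$ by Lemma~\ref{lem:mono}. By~\eqref{eq:least}, the least exponent of $f$ at $t_c$ is the rational number
\[\beta=\alpha'-N-1.\]
Let $s^\beta\log^js$ be the leading term of $f$, up to a constant factor. Extracting the coefficient of this term in the differential equation gives $P_0(\beta,x)=0$. But $P_0(\beta,X)$ has rational coefficients, and its degree is smaller than that of $x$. It is therefore the zero polynomial. Since $P_0\neq0$, this is possible for only finitely many $\beta$.

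The interval $\mathcal{J}$ contains infinitely many algebraic numbers of large degree. By Lemma~\ref{lem:mono}, they give distinct values of $\beta$. This contradiction completes the proof.\qed

\begin{remark}\label{rem:open}
For $k\geq3$ we have no closed form for $\alpha$, and we have not been able to decide whether $A_\rho(t,1)$ is D-finite. By~\eqref{eq:least}, a negative answer would follow from the irrationality of $\alpha$. The question is analogous to the conjecture of Bousquet-M\'elou and Xin~\cite{BMX} on $k$-noncrossing partitions for $k\geq4$. What Theorem~\ref{thm:nature} excludes is a solution like those of~\cite{Lin,BGRR,BBGR}, which express $A_\rho(t,y)$ as the nonnegative part of an algebraic series.
\end{remark}

\section{Increasing chains: $\I[\rho]$ for $\rho\in\{<,\leq\}^k$}\label{sec:inc}

\subsection{A succession rule with at most $k$ labels}

Let $e\in\I_n[\rho]$. The \emph{rank} of $e$ is the largest $r$ such that $e$ contains an occurrence of $(\rho_1,\ldots,\rho_{r-1})$. A single entry counts as an occurrence of the empty list, and the empty sequence has rank $0$. Thus $r\leq k$.

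For $1\leq j\leq r$, let $\theta_j$ be the least $v$ such that $(e_1,\ldots,e_n,v)$ has an occurrence of $(\rho_1,\ldots,\rho_j)$ ending at $v$, and put $\theta_0=0$. As in Section~\ref{sec:dec}, all larger $v$ have this property too, and $0\leq\theta_1\leq\cdots\leq\theta_r\leq n$. The label of $e$ is the vector $w\in\Z^r$ with entries $w_j=\theta_j-b_j$. It is admissible, in the sense of Section~\ref{sec:dec} with $k$ replaced by $r$.

\begin{proposition}\label{prop:rule2}
Let $e\in\I_n[\rho]$ have rank $r$ and label $w$, and set $w_0=0$. The children of $e$ of rank $r$ are labelled by the slides of $w$. If $r<k$, the other children have rank $r+1$ and labels $(w_1,\ldots,w_r,a)$, where $w_r\leq a\leq n-b_r$. If $r=k$, there are no other children.
\end{proposition}

\begin{proof}
Appending a value $v$ with $\theta_{j-1}\leq v<\theta_j$ replaces $\theta_j$ by $v+\eps_j$ and changes nothing else. So $w_j$ is replaced by $a=v-b_{j-1}$, which ranges over $w_{j-1}\leq a<w_j+\eps_j$. Appending a value $v$ with $\theta_r\leq v\leq n$ creates an occurrence of $(\rho_1,\ldots,\rho_r)$, which is allowed only if $r<k$. It leaves $\theta_1,\ldots,\theta_r$ unchanged and creates $\theta_{r+1}=v+\eps_{r+1}$, that is, $w_{r+1}=v-b_r$.
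\end{proof}

In particular, all labels have nonnegative entries. The length $n$ enters the rule only when the rank increases, which happens at most $k$ times along a branch of the tree. This accounts for the contrast with decreasing chains.

\subsection{Enumerative results}

We write $\CT$ for the constant term in $u_1,\ldots,u_r$. For $1\leq j\leq r\leq k$ we set
\[S_j=b_j+u_1+\cdots+u_j,\qquad Q_j=S_j\prod_{i=j+1}^r\Big(1+\frac1{u_i}\Big),\]
\[N_r=\prod_{1\leq i<j\leq r}(u_j-u_i)\ \prod_{j=1}^r\Big(1+\frac1{u_j}\Big)^{j-b_{j-1}}u_j^{2-j}.\]

\begin{proposition}\label{prop:ct}
For $1\leq r\leq k$, the generating function of the elements of $\I[\rho]$ of rank $r$ is
\[G_r(t)=t^r\,\CT\,\frac{N_r}{(1-tQ_1)\cdots(1-tQ_r)}.\]
Consequently $\sum_n|\I_n[\rho]|\,t^n=1+G_1(t)+\cdots+G_k(t)$ is D-finite.
\end{proposition}

\begin{proof}
For an antisymmetric polynomial $g(u_1,\ldots,u_r)$ and $w\in\mathbb{N}^r$, let
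\[F_g(w)=\CT\Big[g\,\prod_{j=1}^r\Big(1+\frac1{u_j}\Big)^{w_j}u_j^{1-j}\Big].\]
The polynomials $g_\lambda=\det[u_j^{\lambda_i+i-1}]$, indexed by partitions $\lambda$ with $r$ coordinates, form a basis of the antisymmetric polynomials, and $F_{g_\lambda}=F_\lambda$. The product $(u_1+\cdots+u_r)g_\lambda$ is the sum of the $g_\mu$, where $\mu$ is a partition obtained from $\lambda$ by adding a box. By Lemma~\ref{lem:det} i), it follows that
\begin{equation}\label{eq:same}
\text{the sum of $F_g$ over the slides of $w$ is } F_{S_rg}(w).
\end{equation}

Next, let $g$ be antisymmetric in $r+1$ variables, and write $u=u_{r+1}$. We have
\[u^{-r}\sum_{a=w_r}^{n-b_r}\Big(1+\frac1u\Big)^a=u^{1-r}\Big(1+\frac1u\Big)^{n+1-b_r}-u^{1-r}\Big(1+\frac1u\Big)^{w_r}.\]
The last term contributes nothing to $\sum_aF_g(w,a)$. Indeed, for $r\geq1$ it makes the factor multiplying $g$ symmetric in $u_r$ and $u_{r+1}$. For $r=0$ it gives $\CT[ug]=0$. Hence
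\begin{equation}\label{eq:up}
\sum_{a=w_r}^{n-b_r}F_g(w,a)=F_{g'}(w),\qquad\text{where }\ g'=[u^0]\ g\,u^{1-r}\Big(1+\frac1u\Big)^{n+1-b_r},
\end{equation}
and $g'$ is an antisymmetric polynomial in $u_1,\ldots,u_r$.

Fix $1=n_1<\cdots<n_r<n_{r+1}=n+1$. Consider the sequences of length $n$ and rank $r$ whose shortest prefix of rank $j$ has length $n_j$, for each $j\leq r$. We count them by summing $F_{g_\emptyset}=1$ over their labels, where $g_\emptyset=\prod_{i<j}(u_j-u_i)$. Going up the tree with Proposition~\ref{prop:rule2}, \eqref{eq:same} and~\eqref{eq:up}, we find that their number is
\[\CT\Big[g_\emptyset\,\prod_{j=1}^r\Big(1+\frac1{u_j}\Big)^{n_j-b_{j-1}}u_j^{2-j}\,S_j^{\,n_{j+1}-n_j-1}\Big].\]
Put $\tau_j=n_{j+1}-n_j-1$. Then $n_j=j+\tau_1+\cdots+\tau_{j-1}$, so this number is $\CT[N_rQ_1^{\tau_1}\cdots Q_r^{\tau_r}]$, and $n=r+\tau_1+\cdots+\tau_r$. Summing over $\tau_1,\ldots,\tau_r\geq0$ gives the formula. D-finiteness follows from (L).
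\end{proof}

\subsection{Proof of Theorem~\ref{thm:inc}}

It remains to treat the pattern $01\cdots k$, for which $b_j=j$. We have $G_1=t/(1-t)$, and $\kappa_1<\kappa_2<\cdots$. It is therefore enough to show that for each $r\geq2$, the coefficient of $t^n$ in $G_r$ is asymptotic to a positive algebraic multiple of $\kappa_r^{\,n}$.

The variable $u_1$ occurs with nonnegative exponents only, so we set $u_1=0$. This leaves $d=r-1$ variables $u_2,\ldots,u_r$. Define the point $\upsilon=(\upsilon_2,\ldots,\upsilon_r)$ by $\upsilon_j=\sqrt{\kappa_j}-1$. Then $0<\upsilon_2<\cdots<\upsilon_r$, so $N_r(\upsilon)>0$. The recurrence for $\kappa_j$ gives
\[S_j(\upsilon)=\kappa_j,\qquad \upsilon_j(1+\upsilon_j)=\kappa_{j-1},\qquad 1+\frac1{\upsilon_j}=\frac{\kappa_j}{\kappa_{j-1}}.\]
It follows that $Q_1(\upsilon)=\cdots=Q_r(\upsilon)=\kappa_r$.

Let $Y_j$ be the random vector of $\Z^d$ with probability generating function $Q_j(\upsilon_2u_2,\ldots,\upsilon_ru_r)/\kappa_r$, and let $a_j$ be its mean. The coordinate of $a_j$ corresponding to $u_i$ is $\upsilon_i/\kappa_j$ if $i\leq j$, and it is $-1/(1+\upsilon_i)$ if $i>j$.

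\begin{lemma}\label{lem:simplex}
The vectors $a_1,\ldots,a_r$ are affinely independent, and $\sum_j\tau_j^*a_j=0$ for some positive numbers $\tau_1^*,\ldots,\tau_r^*$ with sum $1$.
\end{lemma}

\begin{proof}
For $\tau\in\mathbb{R}^r$ and $2\leq i\leq r$, put $T_i=\sum_{j\geq i}\tau_j/\kappa_j$. The equation $\sum_j\tau_ja_j=0$ reads
\[\tau_1+\cdots+\tau_{i-1}=\kappa_{i-1}T_i\qquad(2\leq i\leq r).\]
Subtract consecutive equations, and use $\tau_i=\kappa_i(T_i-T_{i+1})$ for $2\leq i<r$. The system becomes
\[\tau_1=T_2,\qquad 2\kappa_iT_{i+1}=(\kappa_i+\kappa_{i-1})T_i\quad(2\leq i<r).\]
So the solutions form a line, parametrized by $T_2$. If $T_2>0$, then $T_2>\cdots>T_r>0$, and all the $\tau_j$ are positive. No nonzero solution has sum zero, which is the affine independence.
\end{proof}

For $\tau\in\mathbb{N}^r$, let $Y_\tau$ be a sum of independent vectors made of $\tau_j$ copies of $Y_j$ for each $j$. For $\nu\in\Z^d$,
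\[[t^nu^\nu]\ \prod_{j=1}^r\frac1{1-tQ_j}=\kappa_r^{\,n}\,\upsilon^{-\nu}\,\sigma_n(\nu),\qquad\text{where }\ \sigma_n(\nu)=\sum_{\tau_1+\cdots+\tau_r=n}\Prob(Y_\tau=\nu).\]
We claim that for each fixed $\nu$,
\begin{equation}\label{eq:renewal}
\sigma_n(\nu)\longrightarrow\frac1\Delta,\qquad\text{where }\ \Delta=|\det(a_1-a_r,\ldots,a_{r-1}-a_r)|.
\end{equation}
By Lemma~\ref{lem:simplex}, we have $\Delta>0$. The means $\E Y_\tau$ of the terms of $\sigma_n(\nu)$ lie on a translate of a lattice of covolume $\Delta$, and $|\E Y_\tau|$ is comparable to $|\tau-n\tau^*|$. Write $|\tau-n\tau^*|=\ell\sqrt n$.

First suppose that $\ell\leq\ell_0$, for a fixed $\ell_0$. The coordinates of $-Y_1$ are independent nondegenerate Bernoulli variables, and $\tau_1\sim n\tau_1^*$. So the local limit theorem applies uniformly, and gives
\[\Prob(Y_\tau=\nu)=n^{-d/2}\big(\phi(\E Y_\tau/\sqrt n)+o(1)\big),\]
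where $\phi$ is the centred Gaussian density with covariance matrix $\sum_j\tau_j^*\,\mathrm{Cov}(Y_j)$. These terms form a Riemann sum. Its limit as $n\to\infty$ tends to $\Delta^{-1}\int\phi=\Delta^{-1}$ as $\ell_0\to\infty$.

Now suppose that $\ell>\ell_0$. If $\tau_1<n\tau_1^*/2$, then $\ell$ is of order $\sqrt n$, and $\Prob(Y_\tau=\nu)$ is exponentially small in $n$ by Hoeffding's inequality. Otherwise, split $Y_\tau$ into two independent sums, each containing at least $\lfloor\tau_1/2\rfloor$ copies of $Y_1$. Each of the two takes any given value with probability $O(n^{-d/2})$. If $Y_\tau=\nu$, then one of them deviates from its mean by at least a constant times $\ell\sqrt n$. Hoeffding's inequality gives $\Prob(Y_\tau=\nu)=O(n^{-d/2}e^{-c\ell^2})$ for some $c>0$. The sum of these terms tends to $0$ as $\ell_0\to\infty$, uniformly in large $n$. This proves~\eqref{eq:renewal}.

Applying~\eqref{eq:renewal} to each monomial of $N_r$, we obtain from Proposition~\ref{prop:ct} that
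\[[t^n]\,G_r(t)\sim\frac{N_r(\upsilon)}{\Delta}\ \kappa_r^{\,n-r}.\]
The constant is positive and algebraic, which completes the proof.\qed

\medskip

For $k=2$, write $\varphi=(1+\sqrt5)/2$. Then $\kappa_2=\varphi^2$, $N_2(\upsilon)=\varphi$ and $\Delta=\varphi^{-1}+\varphi^{-3}$, and our estimate becomes $\varphi^{2n-1}/\sqrt5$. This agrees with the enumeration of inversion sequences avoiding $012$ by the Fibonacci numbers of odd index~\cite{MS,CMSW}.

\end{document}
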